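\documentclass{amsart}

\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vis}{vis}

\numberwithin{equation}{section}

\begin{document}

\title{Hyperbolic structures minimize Hilbert volume}
\author{Claude}
\date{Autonomous unpublished manuscript}


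\begin{abstract}
We show that if a properly convex projective manifold admits a complete hyperbolic metric of finite volume, then its Hilbert volume is at least its hyperbolic volume, with equality only for hyperbolic structures. This gives the optimal constant in a theorem of Adeboye, Bray and Constantine. The bound holds even for Holmes--Thompson volume, which we show always dominates the volume of the Blaschke metric. For closed manifolds of dimension $n\geq3$ and entropy $h$, we also replace the eccentricity factor in their entropy inequality by $(n/(h+1))^{n/2}$. On closed surfaces we remove the factor altogether, for every reversible Finsler metric.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{properly convex projective manifold} is a quotient $Y=\Omega/\Gamma$ of an open convex set $\Omega\subset\R\mathrm P^n$, bounded in some affine chart, by a discrete torsion-free group of projective automorphisms. It is \emph{strictly convex} when $\partial\Omega$ contains no segment. The Hilbert metric of $\Omega$ descends to a Finsler metric $F_\Omega$ on $Y$, which is hyperbolic when $\Omega$ is an ellipsoid. Its Busemann volume $\vol(Y,F_\Omega)$ is called the \emph{Hilbert volume} of $Y$. We will also use its Holmes--Thompson volume $\vol_\HT(Y,F_\Omega)$, which is never larger.

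A hyperbolic manifold may carry many convex projective structures, and one would like to recognize the hyperbolic one by its volume. Adeboye, Bray and Constantine \cite[Theorem 1.1]{ABC} proved that if $Y$ is closed, strictly convex, of dimension $n\geq3$, and admits a hyperbolic metric $g_0$, then
\[ \vol(Y,F_\Omega)\geq\mathcal D\,\vol(Y,g_0) \]
for some $\mathcal D>0$ depending only on $n$. Bray and Constantine \cite{BC} extended the method to strictly convex manifolds of finite volume. The constant comes from a bi-Lipschitz comparison of metrics and is less than $1$. Our main result is that one can take $\mathcal D=1$.

\begin{theorem}\label{thm:main}
Let $Y=\Omega/\Gamma$ be a properly convex projective manifold of dimension $n\geq2$ which admits a complete hyperbolic metric $g_0$ of finite volume. Then
\[ \vol(Y,F_\Omega)\geq\vol_\HT(Y,F_\Omega)\geq\vol(Y,g_0). \]
Each of the first two volumes equals $\vol(Y,g_0)$ if and only if it is finite and $\Omega$ is an ellipsoid. If $n\geq3$, this happens exactly when $(Y,F_\Omega)$ is isometric to $(Y,g_0)$.
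\end{theorem}

Closed strictly convex projective $3$-manifolds admit hyperbolic metrics, by \cite{Ben} and geometrization. The smallest closed orientable hyperbolic $3$-manifold is the Weeks manifold \cite{GMM}. So the theorem has the following consequence.

\begin{corollary}
Among closed orientable strictly convex projective $3$-manifolds, the Weeks manifold with its hyperbolic structure is the unique one of least Hilbert volume.
\end{corollary}

For closed surfaces, Theorem \ref{thm:main} amounts to the Liouville volume rigidity theorem of Bridgeman, Canary, Labourie and Sambarino \cite{BCLS}. Their proof combines the intersection pairing on geodesic currents with Tholozan's comparison of length spectra \cite{Tho}, and the first of these tools is special to surfaces.

In higher dimensions, the corresponding statement is known for the \emph{Blaschke metric} $g_B$, a canonical Riemannian metric on $Y$. On a closed manifold, Calabi's curvature bound and the theorem of Besson, Courtois and Gallot \cite{BCG} give $\vol(Y,g_B)\geq\vol(Y,g_0)$; see Fox \cite[Theorem 9.6]{Fox}. The difficulty is to pass from $g_B$ to $F_\Omega$ without losing the constant in the Benoist--Hulin comparison \cite{BH}. The next theorem does this, and it has no topological hypothesis.

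\begin{theorem}\label{thm:comparison}
Every properly convex projective manifold $Y=\Omega/\Gamma$ of dimension $n\geq2$ satisfies
\[ \vol_\HT(Y,F_\Omega)\geq\vol(Y,g_B). \]
When these volumes are finite, they are equal if and only if $\Omega$ is an ellipsoid.
\end{theorem}

We do not compare the two volume densities pointwise. Instead we use Stokes' theorem to trade the dual unit balls of $F_\Omega$ for a family of star-shaped sets with the same total volume, each of which contains the dual unit ball of $g_B$.

Our remaining results concern entropy.

\begin{definition}
Let $F$ be a Finsler metric on a closed $n$-manifold $Y$. Its \emph{volume growth entropy} $h(F)$ is the exponential growth rate of the volume of balls in the universal cover. Its \emph{normalized entropy} is $\ent(Y,F)=h(F)^n\vol(Y,F)$.
\end{definition}

A hyperbolic metric has entropy $n-1$, and a Hilbert metric has entropy at most $n-1$ \cite{Cra,Tho}. Following Boland and Newberger \cite{BN}, the authors of \cite{ABC} derive their volume bound from an inequality
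\begin{equation}\label{eqn:ABC}
N\cdot\ent(Y,F_\Omega)\geq\ent(Y,g_0),
\end{equation}
where $N\geq1$ is an eccentricity factor measuring the worst pointwise distance from $F_\Omega$ to a Riemannian metric. They conjecture that $N$ can be dropped, a special case of a conjecture of Besson, Courtois and Gallot on Finsler metrics. We replace $N$ by an explicit function of the entropy, which equals $1$ at $h=n-1$.

\begin{theorem}\label{thm:entropy}
Let $Y=\Omega/\Gamma$ be a closed oriented properly convex projective manifold of dimension $n\geq3$, and put $h=h(F_\Omega)$. For every continuous map $\psi$ from $Y$ to a closed oriented hyperbolic $n$-manifold $(X,g_0)$,
\[ \Big(\frac n{h+1}\Big)^{n/2}h^n\vol(Y,g_B)\geq|\deg\psi|\,\ent(X,g_0). \]
\end{theorem}

Together with Theorem \ref{thm:comparison}, this gives a quantitative form of Theorem \ref{thm:main} for closed manifolds.

\begin{corollary}\label{cor:entropy}
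Let $Y$ be a closed properly convex projective manifold of dimension $n\geq3$ which admits a hyperbolic metric $g_0$. Then \eqref{eqn:ABC} holds with $N=(n/(h+1))^{n/2}$, with equality only for the hyperbolic structure. Moreover,
\[ \frac{\vol_\HT(Y,F_\Omega)}{\vol(Y,g_0)}\geq\Big(\frac{n-1}h\Big)^n\Big(\frac{h+1}n\Big)^{n/2}\geq\Big(\frac{n-1}h\Big)^{n/2}. \]
\end{corollary}

In dimension two we obtain the inequality with no factor, and not only for Hilbert metrics. It extends Katok's inequality for Riemannian surfaces \cite{Kat}.

\begin{theorem}\label{thm:surfaces}
Let $F$ be a continuous reversible Finsler metric on a closed surface $\Sigma$ of negative Euler characteristic. Then
\[ h(F)^2\vol(\Sigma,F)\geq2\pi|\chi(\Sigma)|. \]
If $F=F_\Omega$ is the Hilbert metric of a properly convex projective structure, equality holds if and only if $\Omega$ is an ellipse.
\end{theorem}

\begin{remark}
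We do not prove \eqref{eqn:ABC} with $N=1$ in dimensions $n\geq3$, and that conjecture remains open. Corollary \ref{cor:entropy} is strongest when $h$ is near $n-1$: if $h\geq n-1-\delta$ with $\delta$ fixed, the factor is at most $(1-\delta/n)^{-n/2}$, which stays bounded as $n\to\infty$. For small $h$, a better factor is obtained by running the argument of \cite{ABC} with John ellipsoids. See \cite{AASS} for entropy bounds of that kind for general Finsler metrics.
\end{remark}

\subsection*{Outline of the paper}

Section \ref{sec:pre} fixes notation and states the facts we need about the Hilbert and Blaschke metrics. Section \ref{sec:comparison} proves Theorem \ref{thm:comparison} by means of an exact formula for the Holmes--Thompson volume. Section \ref{sec:entropy} proves Theorem \ref{thm:entropy} by the barycenter method. In Section \ref{sec:proofs} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:entropy}, and then treat surfaces.

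\section{Hilbert Geometry}\label{sec:pre}

\subsection{The Hilbert metric}

Let $C\subset V=\R^{n+1}$ be an open convex cone over $\Omega$. Its open dual cone $C^*\subset V^*$ consists of the linear forms which are positive on $\overline C\setminus\{0\}$, and $\Omega^*$ is the projectivization of $C^*$. We lift $\Gamma$ to the group of matrices of determinant $\pm1$ preserving $C$.

For $y,z\in C$ and $v\in V$, the Hilbert distance and its Finsler norm are
\begin{align}
d_\Omega(y,z)&=\frac12\log\max_{\xi,\xi'}\frac{\pair z\xi\pair y{\xi'}}{\pair y\xi\pair z{\xi'}},\label{eqn:distance}\\
F_\Omega(y,v)&=\frac12\max_{\xi,\xi'}\Big(\frac{\pair v\xi}{\pair y\xi}-\frac{\pair v{\xi'}}{\pair y{\xi'}}\Big),\label{eqn:norm}
\end{align}
where $\xi,\xi'$ range over $\overline{C^*}\setminus\{0\}$. The maximum in \eqref{eqn:norm} is attained when $\xi$ supports $\Omega$ at the backward endpoint of the chord through $y$ in the direction $v$, and $\xi'$ supports $\Omega$ at the forward endpoint.

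\subsection{Hilbert volume}

We write $|K|$ for the Lebesgue measure of $K$, and $\omega_n$ for the measure of the Euclidean unit ball. If $K$ is a convex body with $0$ in its interior, then $\|\cdot\|_K$ is its gauge and $K^\circ$ is its polar body.

Let $B_y\subset T_yY$ be the unit ball of a reversible Finsler metric $F$. In local coordinates the Busemann and Holmes--Thompson volumes are
\[ d\vol_F=\frac{\omega_n}{|B_y|}\,dy,\qquad d\vol_\HT=\frac{|B_y^\circ|}{\omega_n}\,dy. \]
The Blaschke--Santal\'o inequality $|B_y||B_y^\circ|\leq\omega_n^2$ gives
\begin{equation}\label{eqn:santalo}
\vol(Y,F)\geq\vol_\HT(Y,F).
\end{equation}

\subsection{The Blaschke metric}

The following theorem collects results of Cheng--Yau, Calabi and Gigena, for which we refer to \cite{CY,Cal} and the survey \cite{Lof}, and of Benoist--Hulin \cite[\S3]{BH}.

\begin{theorem}\label{thm:sphere}
There is a smooth hypersurface $S\subset C$, the \emph{affine sphere}, which meets each ray of $C$ once and depends on $C$ equivariantly under linear maps of determinant $\pm1$. Define $\nu:S\to V^*$ by $\pair y{\nu(y)}=1$ and $\ker\nu(y)=T_yS$. Then:
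\begin{enumerate}[label=(\roman*)]
\item $\nu$ takes values in $C^*$, induces a diffeomorphism $\Omega\to\Omega^*$, and satisfies $\pair z{\nu(y)}\geq1$ for all $y,z\in S$.
\item The formula $g_B(v,w)=-\pair v{d\nu(w)}$ defines a complete Riemannian metric on $S$, with volume density $|\det(y,v_1,\dots,v_n)|$. It is the Hilbert metric when $\Omega$ is an ellipsoid.
\item The Ricci curvature of $g_B$ is at least $-(n-1)$.
\item The radial parametrization $\Omega\to S$ and all of its derivatives depend continuously on the pointed domain $(\Omega,y)$. The metrics $g_B$ and $F_\Omega$ are bi-Lipschitz equivalent, with a constant depending only on $n$.
\end{enumerate}
\end{theorem}

We identify $\Omega$ with $S$ and write $d\vol_B$ for the volume of $g_B$. For $y\in S$ put
\[ K_y=\{u\in T_yS:\ y+u\in\overline C\}. \]
This is a copy of $\overline\Omega$ in an affine chart centered at $y$. We regard it as a convex body in the Euclidean space $(T_yS,g_B)$.

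\section{Proof of Theorem \ref{thm:comparison}}\label{sec:comparison}

\subsection{A star-shaped body}

Let $K$ be a convex body in Euclidean space $\R^n$ with $0$ in its interior. Call $(u,p)$ a \emph{dual pair} if $u\in\partial K$, $p\in\partial K^\circ$ and $u\cdot p=1$. The midpoints of dual pairs lie on the boundary of a star-shaped body which contains the unit ball.

\begin{lemma}\label{lem:star}
There is a function $\rho_K$ on $\R^n$, positively homogeneous of degree one, positive away from $0$, and jointly continuous in $K$ and its argument, such that $\rho_K(\frac{u+p}2)=1$ for every dual pair. The set $D(K)=\{\rho_K\leq1\}$ satisfies $|D(K)|\geq\omega_n$, with equality if and only if $K$ is the unit ball.
\end{lemma}

\begin{proof}
Given $q\in\R^n$, let $w$ be the unique minimizer of $\|w\|_K^2+|2q-w|^2$, and put $\rho_K(q)=\|w\|_K$. Continuity and homogeneity follow from uniqueness. The minimizer is characterized by the condition that $w'=2q-w$ is a subgradient of $\frac12\|\cdot\|_K^2$ at $w$, that is,
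\[ \|w'\|_{K^\circ}=\|w\|_K,\qquad w\cdot w'=\|w\|_K^2. \]
Hence $\rho_K(q)>0$ for $q\neq0$, and $\rho_K(\frac{u+p}2)=1$ for dual pairs. Also
\[ |q|^2-\rho_K(q)^2=\tfrac14|w+w'|^2-w\cdot w'=\tfrac14|w-w'|^2\geq0, \]
so $D(K)$ contains the unit ball. If $|D(K)|=\omega_n$, then $\rho_K=|\cdot|$ by continuity. In that case $u=p$ for every dual pair, so $|u|=1$ on $\partial K$. The converse is clear.
\end{proof}

Theorem \ref{thm:comparison} will follow from an exact formula.

\begin{proposition}\label{prop:formula}
If $\vol(Y,g_B)<\infty$, then
\[ \vol_\HT(Y,F_\Omega)=\frac1{\omega_n}\int_Y|D(K_y)|\,d\vol_B(y). \]
\end{proposition}

The proof is modeled on the invariance of the Godbillon--Vey number of a foliation. Symplectic arguments have been used before to prove duality theorems for Holmes--Thompson volumes in Funk and Hilbert geometry; see \cite{Fai}. The pairing of boundary points with the conormal $\nu$ is also the basis of the distance comparison in \cite{Tho}.

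\subsection{The space of chords}

Let
\[ \mathcal N=\{([x],[\xi])\in\partial\Omega\times\partial\Omega^*:\ \pair x\xi=0\} \]
be the set of boundary points of $\Omega$ equipped with a supporting hyperplane. Fix a Euclidean chart in which $\Omega$ is bounded. Adding to $x$ the outer unit normal of the hyperplane gives a bi-Lipschitz map from $\mathcal N$ onto the boundary of the $1$-neighborhood of $\Omega$; its inverse is given by nearest point projection. Thus $\mathcal N$ is a Lipschitz sphere of dimension $n-1$, with no regularity assumption on $\Omega$. We normalize $x\in\overline C$ and $\xi\in\overline{C^*}$ using fixed affine sections of these cones. Along any curve in $\mathcal N$, the function $t\mapsto\pair{x_{t_0}}{\xi_t}$ has a minimum at $t_0$. Therefore
\begin{equation}\label{eqn:legendre}
\pair x{d\xi}=0\quad\text{almost everywhere on }\mathcal N.
\end{equation}

Let $Z$ be the set of tuples $(y;x,\xi;x',\xi')\in\Omega\times\mathcal N\times\mathcal N$ such that $y$ lies on the segment of $\overline\Omega$ from $x$ to $x'$. Recording the position of $y$ on this segment identifies $Z$ with an open subset of $\mathcal N\times\mathcal N\times(0,1)$. So $Z$ is an oriented Lipschitz manifold of dimension $2n-1$, and the projection $\pi:Z\to\Omega$ is proper. The group $\Gamma$ acts on $Z$ freely and properly by locally bi-Lipschitz maps. It preserves the orientation, because it acts in the same way on the two copies of $\mathcal N$ and preserves the direction along each chord.

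The differential forms below are pullbacks of smooth forms by locally Lipschitz maps. They are defined almost everywhere, pullback commutes with $d$, and Stokes' theorem and the degree formula hold as usual; see \cite[\S4.1]{Fed}.

With $y\in S$ and $\nu=\nu(y)$, define on $Z$
\begin{gather*}
\lambda_0=\frac12\Big(\frac{\pair{dy}\xi}{\pair y\xi}-\frac{\pair{dy}{\xi'}}{\pair y{\xi'}}\Big),\qquad
\lambda_1=\frac12\Big(\frac{\pair{dy}\xi}{\pair y\xi}+\frac{\pair x{d\nu}}{\pair x\nu}\Big),\\
f=\frac12\log\frac{\pair x\nu\pair y{\xi'}}{\pair x{\xi'}}.
\end{gather*}
Since $y$ is a positive combination of $x$ and $x'$, we have $\pair x{\xi'}>0$. These expressions do not depend on the normalization of $x,\xi,\xi'$, and they are $\Gamma$-invariant. Put $\lambda_t=(1-t)\lambda_0+t\lambda_1$. For $\chi\in C_c^\infty(Y)$, let
\[ I_\chi(t)=\int_{Z/\Gamma}\chi\,\lambda_t\wedge(d\lambda_t)^{n-1}. \]

\begin{lemma}\label{lem:ends}
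There is a sign $\varepsilon=\pm1$ such that
\[ I_\chi(0)=\varepsilon\,n!\,\omega_n\int_Y\chi\,d\vol_\HT,\qquad
I_\chi(1)=\varepsilon\,n!\int_Y\chi\,|D(K_y)|\,d\vol_B. \]
\end{lemma}

\begin{proof}
By a partition of unity, it suffices to prove the same formulas on $Z$ for $\chi\in C_c^\infty(\Omega)$. The forms $\lambda_0,\lambda_1$ involve only $dy$, so at each point of $Z$ they define covectors at $y$. Identify covectors with vectors using $g_B$. Rescale so that $x=y+u$ with $u\in\partial K_y$ and $\pair y\xi=1$, and write $\xi|_{T_yS}=-p$. Then $(u,p)$ is a dual pair for $K_y$, and
\[ \lambda_1=-\tfrac12(u+p). \]
Thus $\lambda_1$ has gauge $1$ for the star-shaped body $D_1(y)=-D(K_y)$. By \eqref{eqn:norm}, $\lambda_0$ has gauge $1$ for the dual unit ball $D_0(y)=B_y^\circ$ of $F_\Omega$, and $\lambda_0(u)=-F_\Omega(y,u)$.

Put $\lambda_*=-u$. For $i\in\{0,1,*\}$, consider the locally Lipschitz map
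\[ \Lambda_i:(0,\infty)\times Z\to T^*\Omega\setminus\{\text{zero section}\},\qquad(r,z)\mapsto r\lambda_i(z). \]
All three covectors are negative on $u$, and $\pi$ is proper. So the three maps are proper, and linear interpolation gives proper homotopies between them. They therefore have a common degree $\varepsilon$. The value of $\Lambda_*$ determines $y$, $r$, $x$ and $x'$. For each $y$, almost every chord through $y$ has a unique supporting hyperplane at each end. Hence almost every covector has exactly one preimage under $\Lambda_*$, and $\varepsilon=\pm1$.

Let $\lambda_{\rm can}$ be the tautological form on $T^*\Omega$, and orient $T^*\Omega$ by $(d\lambda_{\rm can})^n$, which is $n!$ times the Liouville volume. For $i=0,1$, the preimage under $\Lambda_i$ of $D_i=\bigcup_yD_i(y)$ is $(0,1]\times Z$, and
\[ \Lambda_i^*(d\lambda_{\rm can})^n=(d(r\lambda_i))^n=nr^{n-1}dr\wedge\lambda_i\wedge(d\lambda_i)^{n-1}. \]
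The degree formula now gives $I_\chi(i)=\varepsilon\int_{D_i}\chi\,(d\lambda_{\rm can})^n$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:stokes}
Let $\Theta=f\int_0^1(d\lambda_t)^{n-1}dt$. Then
\[ I_\chi(1)-I_\chi(0)=-n\int_{Z/\Gamma}d\chi\wedge\Theta. \]
\end{lemma}

\begin{proof}
Write $y=ax+a'x'$. Since $\pair{x'}{\xi'}=0$, and $\pair{x'}{d\xi'}=0$ by \eqref{eqn:legendre}, we have
\[ \frac{\pair y{d\xi'}}{\pair y{\xi'}}=\frac{\pair x{d\xi'}}{\pair x{\xi'}}. \]
The terms involving $d\xi'$ therefore cancel in $df$, and we find
\begin{equation}\label{eqn:coboundary}
\alpha:=\lambda_1-\lambda_0=df-\sigma,\qquad\text{where}\quad
\sigma=\frac12\Big(\frac{\pair{dx}\nu}{\pair x\nu}-\frac{\pair{dx}{\xi'}}{\pair x{\xi'}}\Big).
\end{equation}

Let $\mathcal J$ be the ideal of forms generated by the components of $dx$ and $d\xi$. These are pulled back from a manifold of dimension $n-1$, so a product of $n$ elements of $\mathcal J$ vanishes. Both $\sigma$ and $d\sigma$ lie in $\mathcal J$. So does $d\lambda_1$, because $\lambda_1$ is the partial differential in $y$ of $\frac12\log(\pair y\xi\pair x{\nu(y)})$. By \eqref{eqn:coboundary}, $d\lambda_t=d\lambda_1+(1-t)d\sigma$ lies in $\mathcal J$ for all $t$. It follows that
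\begin{equation}\label{eqn:ideal}
\alpha\wedge(d\lambda_t)^{n-1}=df\wedge(d\lambda_t)^{n-1}.
\end{equation}

Now differentiate in $t$:
\[ \frac d{dt}\big(\lambda_t\wedge(d\lambda_t)^{n-1}\big)=n\,\alpha\wedge(d\lambda_t)^{n-1}+(n-1)\,d\big(\alpha\wedge\lambda_t\wedge(d\lambda_t)^{n-2}\big). \]
Multiply by $\chi$ and integrate. By Stokes' theorem, the last term contributes a multiple of $\int d\chi\wedge\alpha\wedge\lambda_t\wedge(d\lambda_t)^{n-2}$. This vanishes, since the integrand is a product of $n+1$ forms in the ideal generated by the components of $dy$. Using \eqref{eqn:ideal} and Stokes' theorem once more, we get
\[ I_\chi'(t)=n\int_{Z/\Gamma}\chi\,df\wedge(d\lambda_t)^{n-1}=-n\int_{Z/\Gamma}f\,d\chi\wedge(d\lambda_t)^{n-1}. \]
Integrating over $t$ finishes the proof.
\end{proof}

When $Y$ is closed, Proposition \ref{prop:formula} follows from these two lemmas with $\chi=1$.

\subsection{Manifolds of finite volume}

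In general we need to control the error term.

\begin{lemma}\label{lem:error}
There is a constant $c_n$ such that, for all $\chi\in C_c^\infty(Y)$,
\[ \Big|\int_{Z/\Gamma}d\chi\wedge\Theta\Big|\leq c_n\vol(Y,g_B)\sup|d\chi|_{g_B}. \]
\end{lemma}

\begin{proof}
Define a measure on $\Omega$ by
\[ m(A)=\int_{\pi^{-1}(A)}\max_e|\pi^*e\wedge\Theta|, \]
where $e$ ranges over the $g_B$-unit covectors at $y$. The construction is natural under projective maps, so $m$ descends to $Y$. It suffices to prove $m(Y)\leq c_n\vol(Y,g_B)$.

Let $U_y\subset\Omega$ be the $g_B$-ball of radius $r$ about $y$. We claim that there are $r,c>0$, depending only on $n$, such that
\begin{equation}\label{eqn:local}
m(U_y)\leq c,\qquad\vol_B(U_y)\geq1/c\qquad\text{for all }y.
\end{equation}
By Benz\'ecri's theorem \cite{Benz}, we may apply a projective map so that $y$ is the origin of a fixed chart and $\Omega$ lies between the Euclidean balls of radii $1$ and $R_n$. Such domains form a compact family. Let $W$ be the closed Euclidean ball of radius $1/2$. By Theorem \ref{thm:sphere}(iv), the parametrization of $S$, the map $\nu$, the tensors $g_B^{\pm1}$ and their derivatives are uniformly bounded on $W$. By compactness, the four positive quantities $\pair y\xi$, $\pair y{\xi'}$, $\pair x\nu$, $\pair x{\xi'}$ are uniformly bounded away from $0$ and $\infty$ on $\pi^{-1}(W)$. Finally, $\mathcal N$ has a parametrization by the round sphere with a uniform Lipschitz constant. So $m(W)$ is uniformly bounded. Choosing $r$ small enough that $U_y\subset W$ gives \eqref{eqn:local}.

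Fubini's theorem on $\{(y,z):z\in U_y\}/\Gamma$ gives
\[ \int_Y\vol_B(U_y)\,dm(y)=\int_Ym(U_z)\,d\vol_B(z), \]
and so $m(Y)\leq c^2\vol(Y,g_B)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
Since $g_B$ is complete, there are $\chi_k\in C_c^\infty(Y)$, nonnegative and increasing to $1$, with $\sup|d\chi_k|_{g_B}\to0$. By Lemmas \ref{lem:stokes} and \ref{lem:error}, $I_{\chi_k}(1)-I_{\chi_k}(0)\to0$. Apply Lemma \ref{lem:ends} and monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
By Theorem \ref{thm:sphere}(iv), the two volumes are both finite or both infinite. Suppose they are finite. Proposition \ref{prop:formula} and Lemma \ref{lem:star} give the inequality. If equality holds, then some $K_y$ is a round ball, so $\Omega$ is an ellipsoid. Conversely, for an ellipsoid the two metrics coincide.
\end{proof}

\section{Proof of Theorem \ref{thm:entropy}}\label{sec:entropy}

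We use the barycenter method of \cite{BCG}, with one change. In place of the Hilbert distance, the measures are built from linear forms on $C$ and $C^*$. This lets us bound the integral of the Jacobian by a degree argument.

Throughout this section $Y$ is closed and oriented, so $\Gamma\subset\mathrm{SL}(V)$. Fix $s>h$, and let $\tilde\psi:S\to\mathbb H^n$ be a lift of $\psi$.

\subsection{The natural map}

For $y\in C$ and $\eta\in C^*$, put
\[ \Psi(y,\eta)=\int_S\big(\pair y{\nu(z)}\pair z\eta\big)^{-s/2}d\vol_B(z). \]

\begin{lemma}\label{lem:section}
The function $\Psi$ is finite and smooth. For each $y\in S$, the restriction of $\Psi(y,\cdot)$ to $\{\eta\in C^*:\pair y\eta=1\}$ has a unique minimum point $\eta(y)$. The map $\eta:S\to C^*$ is smooth and $\Gamma$-equivariant.
\end{lemma}

\begin{proof}
Since $\nu(y)\in C^*$ and $\Gamma$ is cocompact, there is a constant $c$ such that
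\begin{equation}\label{eqn:harnack}
\pair z\xi\leq c\,\pair y\xi\pair z{\nu(y)}\qquad\text{for all }y,z\in S,\ \xi\in\overline{C^*}.
\end{equation}
Applying this twice in \eqref{eqn:distance} gives $e^{2d_\Omega(y,z)}\leq c^2\pair y{\nu(z)}\pair z{\nu(y)}$. Hence
\[ \Psi(y,\nu(y))\leq c^s\int_Se^{-sd_\Omega(y,z)}d\vol_B(z)<\infty. \]
When $(y,\eta)$ ranges over a compact subset of $C\times C^*$, the integrand and each of its derivatives are bounded by a constant times the integrand at one fixed point. So $\Psi$ is finite and smooth. Its Hessian in $\eta$ is positive definite, because $S$ spans $V$.

The slice $\{\eta\in C^*:\pair y\eta=1\}$ is bounded and convex. Let $\xi$ be one of its boundary points, and choose $x\in\partial C\setminus\{0\}$ with $\pair x\xi=0$. A point $z=ax+by\in S$ on the ray from $y$ to $x$ satisfies
\[ \pair y{\nu(z)}\pair z\xi=b\pair y{\nu(z)}\leq\pair z{\nu(z)}=1. \]
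By \eqref{eqn:harnack} and cocompactness, $\pair y{\nu(z')}\pair{z'}\xi$ is then bounded for $z'$ in the $1$-neighborhood of the ray. This neighborhood has infinite volume, so the integral defining $\Psi(y,\xi)$ diverges. By Fatou's lemma, $\Psi(y,\cdot)$ tends to infinity at the boundary of the slice. It therefore has a unique, nondegenerate minimum. Smoothness follows from the implicit function theorem, and equivariance from uniqueness.
\end{proof}

Let $\mu_y$ be the probability measure on $S$ proportional to
\[ \big(\pair y{\nu(z)}\pair z{\eta(y)}\big)^{-s/2}d\vol_B(z). \]
We write $\E$ and $\var$ for mean and variance with respect to $\mu_y$. Define bounded functions of $z$ by
\[ \hat z=\frac z{\pair z{\eta(y)}},\qquad\hat\nu=\frac{\nu(z)}{\pair y{\nu(z)}}. \]
The Lagrange condition for the minimum says that $\E\hat z$ is a multiple of $y$. Pairing with $\eta(y)$ shows that
\begin{equation}\label{eqn:mean}
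\E\hat z=y.
\end{equation}

For $v\in T_yS$, put $P=\pair v{\hat\nu}$ and $Q=\pair{\hat z}{d\eta(v)}$. The logarithmic derivative of the density of $\mu_y$ in the direction $v$ is
\[ \ell_v=-\frac s2\big(P+Q-\E(P+Q)\big). \]
Let $\mathcal I$ be the quadratic form
\[ \mathcal I(v)=\E\,\ell_v^2=\frac{s^2}4\var(P+Q). \]

Let $\vis_w$ be the visual probability measure on $\partial\mathbb H^n$ seen from $w$, and let $e(w,\beta)$ be the unit vector at $w$ pointing to $\beta\in\partial\mathbb H^n$. The measure $\bar\mu_y=\int\vis_{\tilde\psi(z)}d\mu_y(z)$ is absolutely continuous. It therefore has a barycenter \cite[Appendice A]{BCG}, that is, a unique point $w=\tilde\Phi(y)$ with
\begin{equation}\label{eqn:bary}
\int e(w,\beta)\,d\bar\mu_y(\beta)=0.
\end{equation}
The map $\tilde\Phi$ has the same equivariance as $\tilde\psi$. It descends to the \emph{natural map} $\Phi:Y\to X$, which is homotopic to $\psi$.

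\subsection{The Jacobian of the natural map}

Determinants of bilinear forms on $T_yS$ are taken in a $g_B$-orthonormal basis. The first estimate is that of Besson, Courtois and Gallot.

\begin{lemma}\label{lem:jacobian}
The map $\Phi$ is $C^1$, and $|\jac\Phi|\leq\dfrac{n^{n/2}}{(n-1)^n}\sqrt{\det\mathcal I}$.
\end{lemma}

\begin{proof}
Let $H=\int e\otimes e\,d\bar\mu_y$, where $e=e(\tilde\Phi(y),\beta)$. It is positive definite with trace $1$. The covariant derivative in $w$ of the left side of \eqref{eqn:bary} is $-(I-H)$, which is invertible. So $\tilde\Phi$ is $C^1$, and
\[ (I-H)\,d\tilde\Phi(v)=\iint e\,\ell_v(z)\,d\vis_{\tilde\psi(z)}(\beta)\,d\mu_y(z). \]
By the Cauchy--Schwarz inequality, $|H^{-1/2}(I-H)\,d\tilde\Phi(v)|^2\leq\mathcal I(v)$. Take determinants, and use the inequality
\[ \frac{\sqrt{\det H}}{\det(I-H)}\leq\frac{n^{n/2}}{(n-1)^n}, \]
which holds for positive definite $H$ of trace $1$ when $n\geq3$ \cite[Appendice B]{BCG}.
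\end{proof}

To integrate this bound, consider a smooth equivariant map $\theta:S\to C^*$ with $\pair y{\theta(y)}=1$. Associate to it the bilinear form
\[ M_\theta(v,w)=-\pair v{d\theta(w)}-\pair v\theta\pair w\theta, \]
which need not be symmetric. Note that $M_\nu=g_B$. The next lemma is a projective version of the calibration argument of Kim, McCann and Warren \cite{KMW}.

\begin{lemma}\label{lem:calibration}
If $\det M_\theta\geq0$ everywhere, then $\int_Y\sqrt{\det M_\theta}\,d\vol_B\leq\vol(Y,g_B)$.
\end{lemma}

\begin{proof}
Orient $S$ by $\det(y,\cdot)$ and let $v_1,\dots,v_n$ be a positive orthonormal basis of $T_yS$, so that $\det(y,v_1,\dots,v_n)=1$. Differentiating $\pair y\theta=1$ gives $\pair y{d\theta(v)}=-\pair v\theta$. The matrix of pairings between $(y,v_1,\dots,v_n)$ and $(\theta,d\theta(v_1),\dots,d\theta(v_n))$ thus has upper left entry $1$, with Schur complement $-M_\theta$. Therefore
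\begin{equation}\label{eqn:gram}
\det(\theta,d\theta(v_1),\dots,d\theta(v_n))=(-1)^n\det M_\theta.
\end{equation}

By Theorem \ref{thm:sphere}(i), we can write $\theta=r\cdot(\nu\circ\tau)$ for a positive function $r$ and a smooth equivariant map $\tau:S\to S$. Since $1=r\pair y{\nu(\tau(y))}$, we have $r\leq1$. Comparing \eqref{eqn:gram} for $\theta$ at $y$ with \eqref{eqn:gram} for $\nu$ at $\tau(y)$ gives
\[ \det M_\theta=r^{n+1}\jac\tau, \]
where the Jacobian is signed. So $0\leq\det M_\theta\leq\jac\tau$. The map of $Y$ induced by $\tau$ is homotopic to the identity, and hence $\int_Y\jac\tau\,d\vol_B=\vol(Y,g_B)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{remark}
Suppose $\theta$ is the rescaled conormal of a $\Gamma$-invariant, locally strongly convex hypersurface bounding a convex subset of $C$. Then $M_\theta$ is its centroaffine metric. So the affine sphere maximizes centroaffine volume in every dimension. This was asked by Fox \cite{Fox}, who proved it for $n\leq2$.
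\end{remark}

\begin{lemma}\label{lem:fisher}
Put $\zeta(y)=\E\hat\nu$ and $\theta=\frac12(\eta+\zeta)$. Then $\theta$ is a smooth equivariant map to $C^*$ with $\pair y\theta=1$, and
\[ M_\theta(v,v)\geq\frac{s+1}{s^2}\,\mathcal I(v). \]
\end{lemma}

\begin{proof}
The first assertions are immediate. The derivatives of $\hat z$ and $\hat\nu$ in the direction $v$ are $-Q\hat z$ and $-P\hat\nu$. Differentiate \eqref{eqn:mean} and pair the result with $d\eta(v)$. Then differentiate $\zeta=\E\hat\nu$ and pair the result with $v$. This gives
\[ \pair v{d\eta(v)}=-\E Q^2+\E(\ell_vQ),\qquad\pair v{d\zeta(v)}=-\E P^2+\E(\ell_vP). \]
Adding the two equations,
\[ -2\pair v{d\theta(v)}=\frac12\E(P+Q)^2+\frac12\E(P-Q)^2+\frac s2\var(P+Q). \]
Now $\E P=\pair v\zeta$, and $\E Q=\pair y{d\eta(v)}=-\pair v\eta$ by \eqref{eqn:mean}. So $\E(P-Q)=2\pair v\theta$, and
\[ -2\pair v{d\theta(v)}\geq\frac{s+1}2\var(P+Q)+2\pair v\theta^2. \]
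Thus $M_\theta(v,v)\geq\frac{s+1}4\var(P+Q)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
If a real matrix has positive semidefinite symmetric part, its determinant is at least that of its symmetric part. So Lemma \ref{lem:fisher} gives
\[ \det M_\theta\geq\Big(\frac{s+1}{s^2}\Big)^n\det\mathcal I\geq0. \]
By Lemmas \ref{lem:jacobian} and \ref{lem:calibration},
\[ |\deg\psi|\vol(X,g_0)\leq\int_Y|\jac\Phi|\,d\vol_B\leq\frac{n^{n/2}}{(n-1)^n}\,\frac{s^n}{(s+1)^{n/2}}\,\vol(Y,g_B). \]
Let $s$ decrease to $h$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:surfaces}}\label{sec:proofs}

Passing to a double cover if necessary, we assume in this section that all manifolds are oriented. We use Storm's extension of the Besson--Courtois--Gallot inequality. In its statement, $h(g)$ is the volume growth entropy of the universal cover.

\begin{theorem}[{\cite[Theorem 1.1]{Sto}}]\label{thm:storm}
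Let $(Y,g)$ be a complete oriented Riemannian manifold of finite volume and dimension $n\geq3$. Let $\psi$ be a proper map of nonzero degree from $Y$ to a complete oriented hyperbolic $n$-manifold $(X,g_0)$ of finite volume. Then
\[ h(g)^n\vol(Y,g)\geq|\deg\psi|\,(n-1)^n\vol(X,g_0). \]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\vol(Y,g_B)$ is finite, since otherwise both Finsler volumes are infinite. If $n\geq3$, Theorem \ref{thm:sphere}(iii) and Bishop's comparison theorem give $h(g_B)\leq n-1$. Theorem \ref{thm:storm} then gives $\vol(Y,g_B)\geq\vol(Y,g_0)$. If $n=2$, the curvature $\kappa$ of $g_B$ is at least $-1$, and the Cohn-Vossen inequality gives
\[ -\vol(Y,g_B)\leq\int_Y\kappa\,d\vol_B\leq2\pi\chi(Y)=-\vol(Y,g_0). \]
In both cases, \eqref{eqn:santalo} and Theorem \ref{thm:comparison} yield
\[ \vol(Y,F_\Omega)\geq\vol_\HT(Y,F_\Omega)\geq\vol(Y,g_B)\geq\vol(Y,g_0). \]

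If either Finsler volume equals $\vol(Y,g_0)$, then equality holds in Theorem \ref{thm:comparison}, so $\Omega$ is an ellipsoid. Conversely, suppose that $\Omega$ is an ellipsoid and the volume is finite. Then $F_\Omega$ is a complete hyperbolic metric of finite volume. It has the same area as $g_0$ when $n=2$, by Gauss--Bonnet, and it is isometric to $g_0$ when $n\geq3$, by Mostow--Prasad rigidity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
Apply Theorem \ref{thm:entropy} to the identity map, and combine it with Theorem \ref{thm:comparison} and \eqref{eqn:santalo}. Equality in \eqref{eqn:ABC} forces equality in Theorem \ref{thm:comparison}. The last inequality of the corollary is equivalent to $h\leq n-1$, which is proved in \cite{Cra,Tho}.
\end{proof}

\subsection{Entropy and volume in dimension 2}

As in the treatment of surfaces in \cite{BCG}, we integrate a form representing the Euler class. The new point is that this form is the signed area of a polygon, so that Minkowski's inequality bounds it by the Busemann area. A closely related planar estimate is used by Burago and Ivanov \cite{BI} to prove that the two-dimensional Busemann area density is convex.

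We use standard facts about plane convex bodies, for which see \cite[Chapters 7 and 8]{Sch}. Let $m$ be a compactly supported probability measure on $\R^2$ with mean $\bar p$. By Minkowski's existence theorem there is a compact convex set $\Pi(m)$, possibly a segment or a point, whose surface area measure $S_{\Pi(m)}$ satisfies
\[ \int_{S^1}\varphi\,dS_{\Pi(m)}=\int\varphi(p-\bar p)\,dm(p) \]
for all continuous, positively $1$-homogeneous $\varphi$. It is unique up to translation. The area of a plane convex set is continuous under weak convergence of surface area measures. In particular $A(m)=|\Pi(m)|$ is weakly continuous on measures supported in a fixed compact set.

\begin{lemma}\label{lem:minkowski}
Let $B\subset\R^2$ be a convex body symmetric about $0$, and let $m$ be supported in $B^\circ$. Then
\[ A(m)\leq\frac1{4|B|}. \]
If equality holds, then $\bar p=0$ and $\Pi(m)$ is homothetic to $B$.
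\end{lemma}

\begin{proof}
If $\bar p\in\partial B^\circ$, then $m$ is supported on a line and $A(m)=0$. Otherwise let $L=(B^\circ-\bar p)^\circ$. The support function of $L$ is at most $1$ on $B^\circ-\bar p$, so the mixed area satisfies $V(\Pi(m),L)\leq\frac12$. Minkowski's inequality gives $A(m)|L|\leq\frac14$, and equality requires $\Pi(m)$ and $L$ to be homothetic. Finally, by the symmetry of $B$ and the strict convexity of $t\mapsto t^{-2}$,
\[ |L|=\frac12\int_{S^1}(\|v\|_B-\bar p\cdot v)^{-2}dv\geq\frac12\int_{S^1}\|v\|_B^{-2}dv=|B|, \]
with equality only if $\bar p=0$.
\end{proof}

\begin{lemma}\label{lem:polygon}
Let $e_1,\dots,e_k\in\R^2$ have sum $0$, and let $\Pi$ be the convex polygon obtained by arranging these edges in angular order. Then $|\sum_{i<j}e_i\wedge e_j|\leq2|\Pi|$.
\end{lemma}

\begin{proof}
The sum is twice the signed area of the closed polygon with successive edges $e_1,\dots,e_k$, and reversing the order changes its sign. Discard zero edges, and choose an order which maximizes the signed area. We may assume that the maximum is positive. Moving $e_i$ past the edges $e_{i+1},\dots,e_j$, with indices read cyclically, changes the area by $-e_i\wedge(e_{i+1}+\dots+e_j)$. By maximality, the whole polygon lies weakly to the left of each of its edges. It therefore runs some number $l\geq1$ of times around the boundary of its convex hull $\Pi'$. Then $\Pi$ is a translate of $l\Pi'$, and the signed area is $l|\Pi'|\leq|\Pi|$.
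\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
Realize $\Gamma=\pi_1(\Sigma)$ as a Fuchsian group, and choose $\beta\in\partial\mathbb H^2$ with trivial stabilizer. Cutting the circle at a point gives a total order on the orbit $\Gamma\beta$, and hence on $\Gamma$. Let $\sgn(\gamma,\gamma')$ be $1$, $0$ or $-1$ according as $\gamma<\gamma'$, $\gamma=\gamma'$ or $\gamma>\gamma'$. Then
\[ c(\gamma_0,\gamma_1,\gamma_2)=\sgn(\gamma_0,\gamma_1)+\sgn(\gamma_1,\gamma_2)+\sgn(\gamma_2,\gamma_0) \]
is the orientation cocycle, and $\pi c$ is the signed area of the ideal triangle with vertices $\gamma_i\beta$. So the class of $c$ takes the value $\pm2\chi(\Sigma)$ on $[\Sigma]$.

Let $(w_\gamma)_{\gamma\in\Gamma}$ be a locally finite, equivariant, Lipschitz partition of unity on $\tilde\Sigma$. It defines an equivariant map to the full simplicial complex with vertex set $\Gamma$. Pulling back the Whitney form of $c$, we see that the class of $c$ is represented by
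\[ \sum_{\gamma_0,\gamma_1,\gamma_2}c(\gamma_0,\gamma_1,\gamma_2)\,w_{\gamma_0}\,dw_{\gamma_1}\wedge dw_{\gamma_2}=2\sum_{\gamma<\gamma'}dw_\gamma\wedge dw_{\gamma'}. \]
The equality uses $\sum w_\gamma=1$ and $\sum dw_\gamma=0$. Let $\Pi_y\subset T_y^*\tilde\Sigma$ be the convex polygon with edges $dw_\gamma(y)$. Areas in cotangent planes are densities on $\Sigma$, and Lemma \ref{lem:polygon} gives
\begin{equation}\label{eqn:euler}
|\chi(\Sigma)|\leq2\int_\Sigma|\Pi_y|.
\end{equation}

Let $d$ be the distance of $F$ on $\tilde\Sigma$. Fix $o\in\tilde\Sigma$ and $s>h=h(F)$. Apply \eqref{eqn:euler} with $w_\gamma(y)$ proportional to $(e^{-sd(y,\gamma o)}-e^{-sR})_+$, where $R$ is large. For almost every $y$, the differentials $p_\gamma$ of the functions $d(\cdot,\gamma o)$ all exist at $y$ and lie in $B_y^\circ$. Put
\[ w^s_\gamma=\frac{e^{-sd(y,\gamma o)}}{\sum_{\gamma'}e^{-sd(y,\gamma'o)}},\qquad m_y^s=\sum_\gamma w_\gamma^s\,\delta_{p_\gamma}, \]
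and let $\bar p$ be the mean of $m_y^s$. As $R\to\infty$, the family $(dw_\gamma)$ converges in $\ell^1$ to $(-sw_\gamma^s(p_\gamma-\bar p))$, with bounds that are locally uniform in $y$. Hence $|\Pi_y|\to s^2A(m_y^s)$ boundedly. Since $d\vol_F=\pi|B_y|^{-1}dy$, Lemma \ref{lem:minkowski} gives
\begin{equation}\label{eqn:surface}
|\chi(\Sigma)|\leq2s^2\int_\Sigma A(m_y^s)\leq\frac{s^2}{2\pi}\vol(\Sigma,F).
\end{equation}
Letting $s$ decrease to $h$ proves the inequality.

Now let $F=F_\Omega$. If $\Omega$ is an ellipse, equality holds by Gauss--Bonnet. Suppose conversely that equality holds. The domain $\Omega$ is Gromov hyperbolic and strictly convex, with $C^1$ boundary \cite{Ben}. So each $B_y$ is strictly convex with $C^1$ boundary. For $z\in\overline\Omega\setminus\{y\}$, let $p(y,z)\in\partial B_y^\circ$ be the differential of the norm $F(y,\cdot)$ at the direction pointing away from $z$. It is continuous in $z$, and $p_\gamma=p(y,\gamma o)$.

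The series $\sum e^{-sd(o,\gamma o)}$ diverges at $s=h$ \cite{Coo}. Along some sequence $s\downarrow h$, the measures
\[ \frac{\sum_\gamma e^{-sd(y,\gamma o)}\delta_{\gamma o}}{\sum_\gamma e^{-sd(o,\gamma o)}} \]
therefore converge to Patterson--Sullivan measures $\mu_y$ on $\partial\Omega$. They satisfy
\[ \gamma_*\mu_y=\mu_{\gamma y},\qquad\frac{d\mu_{y'}}{d\mu_y}(x)=e^{-hb_x(y',y)}, \]
where the Busemann function $b_x(y',y)=\lim_{z\to x}(d(y',z)-d(y,z))$ is continuous in $x$. For $y\notin\Gamma o$, the measures $m_y^s$ converge to the normalized image $m_y$ of $\mu_y$ under $p(y,\cdot)$. Passing to the limit in \eqref{eqn:surface}, we find that $m_y$ realizes equality in Lemma \ref{lem:minkowski} for almost every $y$.

Fix such a $y$. Then $m_y$ has mean $0$, and the image of $|p|\,dm_y(p)$ under $p\mapsto p/|p|$ is a multiple of the surface area measure of $B_y$. The Gauss map of $B_y$ is a homeomorphism, and it carries arclength on $\partial B_y$ to this surface area measure. The map $\partial\Omega\to\partial B_y$ sending $x$ to the unit vector pointing away from $x$ is a $C^1$ diffeomorphism. It follows that $\mu_y$ has a positive continuous density with respect to arclength on $\partial\Omega$.

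Take a nontrivial $\gamma\in\Gamma$. It has eigenvalues $a_1>a_2>a_3>0$ \cite{Gol} and translation length $\ell=\frac12\log(a_1/a_3)$. At its attracting fixed point $x$, the derivative of $\gamma|_{\partial\Omega}$ is $a_2/a_1$, and $b_x(\gamma y,y)=-\ell$. Evaluating the continuous function $d\gamma_*\mu_y/d\mu_y$ at $x$ in two ways gives
\[ h\ell=\log(a_1/a_2). \]
The same argument for $\gamma^{-1}$ gives $h\ell=\log(a_2/a_3)$. Adding these, we get $h=1$. Hence $\vol(\Sigma,F_\Omega)=2\pi|\chi(\Sigma)|$, and $\Omega$ is an ellipse by Theorem \ref{thm:main}.
\end{proof}

\end{document}
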